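\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Cons}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Rems}[Thm]{Remarks}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

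\begin{document}

\title{Approximately regular uniform algebras are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an approximately regular uniform algebra contains every function which belongs to it locally. This settles a problem left open by Wilken's work of 1965, and it applies whenever all points of the maximal ideal space are peak points. Examples show that one can replace neither the maximal ideal space by a smaller space, nor local membership by local approximability.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A uniform algebra on a compact space $X$ is a closed subalgebra $A\subset C(X)$ which contains the constants and separates points. It is \emph{natural} if $X$ is its maximal ideal space. The two basic models are $C(X)$ itself and the disc algebra. In both of them membership is a local condition, although only the first has partitions of unity.

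One calls $A$ \emph{local} if it contains every function which agrees, near each point of~$X$, with some element of~$A$. For a while it was expected that all natural uniform algebras are local. Kallin~\cite{kallin} found a counterexample in 1963, and further ones are due to Sidney~\cite{sidney} and Izzo~\cite{izzo12}. Positive results are known for rational approximation in the plane, by Bishop's localization theorem \cite[II.10]{gamelin}, and for smoothly generated algebras on two-manifolds~\cite{izzo10}.

\smallbreak

Kallin's example depends on an analytic annulus, which lies in the hull of its two boundary circles and transmits information from one to the other. This suggests looking at natural algebras in which every closed set is its own hull. Such algebras are called \emph{approximately regular}. They include the regular algebras and the natural algebras for which every point is a peak point. The latter need not be trivial, by Cole~\cite{cole}, nor even regular, by Feinstein~\cite{feinstein}. At the Tulane symposium of 1965, Wilken~\cite{wilken} proved that regular algebras are local and that approximately regular algebras are \emph{$2$-local}, meaning that one can glue over coverings by two open subsets.

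\smallbreak
\noindent\textbf{Question\,:} Is every approximately regular uniform algebra local\,?
\smallbreak

Anderson and Izzo record this problem as open in~\cite[\S1]{ai}. They single out two cases: algebras for which every point is a peak point, and algebras with the countable approximation property. In both cases they also ask for \emph{approximate locality}, in which the function is only assumed to be a uniform limit of elements of $A$ near each point. There is a parallel question for \emph{approximately normal} algebras on a space which need not be the maximal ideal space. For partial results on it, see Wells~\cite{wells} and Kotz\'e~\cite{kotze}.

\smallbreak

The difficulty begins with three open subsets. Suppose that $X=U_1\cup U_2$ and that $f$ agrees with $f_i\in A$ on~$U_i$. If $g\in A$ is close to $0$ outside $U_1$ and close to $1$ outside~$U_2$, then $gf_1+(1-g)f_2$ is close to~$f$, however large $g$ may be on $U_1\cap U_2$. In the presence of a third open subset, this procedure only approximates $f$ on a part of~$X$. The next step would multiply the error by a function whose size we do not control. We get around this by constructing all the cut-off functions at once.

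\begin{Thm*}[\textbf{Approximate partitions of unity}, see Thm.\,\ref{part-thm}]
Let $A$ be approximately regular, let $X=U_1\cup\dots\cup U_n$ be an open covering and let $\eps>0$. There exist $g_1,\dots,g_n\in A$ with $g_1+\dots+g_n=1$ and $|g_i|<\eps$ outside~$U_i$.
\end{Thm*}

This answers the Question, with no restriction on $X$ or on the generators of~$A$.

\begin{Thm*}[\textbf{Gluing of functions}, see Thm.\,\ref{glue-thm}]
Every approximately regular uniform algebra is local. More precisely, a natural uniform algebra $A$ on $X$ is approximately regular if and only if every closed $A$-submodule of $C(X)$ is local.
\end{Thm*}

\begin{Cor*}[see Cor.\,\ref{peak-cor}]
A natural uniform algebra for which every point is a peak point is local. So is a natural uniform algebra on a metrizable space which has the countable approximation property.
\end{Cor*}

The proof goes by duality. Martineau~\cite{martineau} showed that, under a convexity hypothesis, the intersection of two carriers of an analytic functional on $\bbC^N$ is again a carrier. In Theorem~\ref{MV-thm} we transport his Mayer-Vietoris argument to functionals on a uniform algebra, by means of the device of Arens and Calder\'on~\cite{ac}. Unlike the gluing of two functions, this statement can be iterated.

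\smallbreak

Next, we show that the passage from two open subsets to many is not formal. Part~(a) below answers the parallel question in the negative.

\begin{Thm*}[\textbf{Failure of gluing}, see Thm.\,\ref{n-thm}]
For every $n\geq2$ there are uniform algebras which are $n$-local but not $(n+1)$-local. One can take either
\begin{enumerate}
\item[(a)] an approximately normal uniform algebra on a finite graph, or
\item[(b)] a natural uniform algebra on a compact metrizable space.
\end{enumerate}
\end{Thm*}

The last result completes the answer to Anderson and Izzo in the peak point case.

\begin{Thm*}[\textbf{Failure of approximate gluing}, see Thm.\,\ref{approx-thm}]
There is a natural uniform algebra on a compact metrizable space for which every point is a peak point and which is not approximately local.
\end{Thm*}

We do not treat approximate locality under the countable approximation property.


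\section{Basics about uniform algebras and their hulls}

General references are Gamelin~\cite{gamelin} and Stout~\cite{stout}. Compact spaces are Hausdorff and measures are regular Borel measures. We write $\|f\|_E$ for the supremum of $|f|$ on~$E$, with $\|f\|_\varnothing=0$. The open unit disc is $\bbD$ and the unit circle is~$\bbT$.

\begin{Defs}
Let $X$ be compact and let $M\subset C(X)$ be a closed subspace. A function $f$ is \emph{$n$-locally in~$M$} if $X$ is covered by $n$ open subsets on each of which $f$ agrees with an element of~$M$. We say that $M$ is \emph{$n$-local} if it contains all such functions, and \emph{local} if it is $n$-local for every~$n$. We say that $M$ is \emph{approximately local} if it contains every $f$ which, on some neighborhood of each point, is a uniform limit of elements of~$M$.

A uniform algebra $A$ on $X$ is \emph{approximately normal on~$X$} if for all disjoint closed $E,F\subset X$ and all $\eps>0$ there is $g\in A$ with $\|g\|_E<\eps$ and $\|1-g\|_F<\eps$. It is \emph{approximately regular} if it is natural and if for every closed $E\subset X$, every $x\notin E$ and every $\eps>0$ there is $g\in A$ with $g(x)=1$ and $\|g\|_E<\eps$.
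\end{Defs}

\begin{Def}
Let $A$ be natural on $X$. The \emph{hull} of a closed subset $E\subset X$ is
$$
\widehat E=\{x\in X\mid |g(x)|\leq\|g\|_E\text{ for all }g\in A\}\,.
$$
The set $E$ is \emph{$A$-convex} if $\widehat E=E$. By taking powers, one sees that $A$ is approximately regular if and only if all closed subsets of $X$ are $A$-convex.
\end{Def}

\begin{Def}
A probability measure $\mu$ on $X$ \emph{represents} a point $x$ if $g(x)=\int g\,d\mu$ for all $g\in A$. It is a \emph{Jensen measure} for $x$ if moreover $\log|g(x)|\leq\int\log|g|\,d\mu$ for all $g\in A$. We say that $A$ \emph{has only trivial Jensen measures} if, for each $x\in X$, the point mass at $x$ is the only Jensen measure for~$x$. A point $x$ is a \emph{peak point} if some $g\in A$ satisfies $g(x)=1$ and $|g|<1$ elsewhere.
\end{Def}

For $S\subset\bbC$ compact, $R(S)$ denotes the uniform closure on $S$ of the rational functions with no poles on~$S$. We use the following classical facts.

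\begin{Prop}[\cite{gamelin} Chap.\,II]
\label{basic-prop}
Let $A$ be a natural uniform algebra on~$X$ and let $E\subset X$ be closed and non-empty.
\begin{enumerate}
\item[(i)] The maximal ideal space of the closure of $A|_E$ in $C(E)$ is~$\widehat E$.
\item[(ii)] Every point of $\widehat E$ has a Jensen measure supported on~$E$.
\item[(iii)] A peak point has no representing measure other than its point mass. The converse holds if $X$ is metrizable.
\item[(iv)] For every non-empty compact $S\subset\bbC$, the algebra $R(S)$ is natural.
\end{enumerate}
\end{Prop}

\bigbreak
\centerline{*\ *\ *}
\bigbreak

We also need some function theory in~$\bbC^N$. A \emph{polynomial polyhedron} is a bounded open set of the form $\{z\mid |p_j(z)|<1\text{ for }j=1,\dots,m\}$, where the $p_j$ are polynomials. For $\Omega\subset\bbC^N$ open, $\calO(\Omega)$ is the Fr\'echet space of holomorphic functions on~$\Omega$, with $\calO(\varnothing)=0$.

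\begin{Thm}[Oka, Weil; see \cite{hormander} \S2.7 and \S5.5]
\label{oka-thm}
A polynomially convex compact subset of $\bbC^N$ has a basis of neighborhoods consisting of polynomial polyhedra. If $\Omega$ is a polynomial polyhedron, then the polynomials are dense in $\calO(\Omega)$, and for every covering $\Omega=\Omega_1\cup\Omega_2$ by two open subsets the sequence
\begin{equation}
\label{cousin-eq}
0\longrightarrow\calO(\Omega)\longrightarrow\calO(\Omega_1)\oplus\calO(\Omega_2)\longrightarrow\calO(\Omega_1\cap\Omega_2)\longrightarrow0
\end{equation}
is exact. Here the maps are $h\mapsto(h,h)$ and $(h_1,h_2)\mapsto h_1-h_2$.
\end{Thm}


\section{Mayer-Vietoris for functionals}

In this section, $A$ is a natural uniform algebra on~$X$.

\begin{Not}
We view a tuple $a=(a_1,\dots,a_N)$ of elements of $A$ as a map $X\to\bbC^N$. For $E\subset X$ closed, $K_a(E)\subset\bbC^N$ is the polynomial hull of~$a(E)$. A tuple $b$ \emph{extends} $a$ if it is obtained from $a$ by inserting finitely many further entries. The coordinate projection $\pi$ which forgets these entries satisfies $\pi\circ b=a$, and therefore
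\begin{equation}
\label{proj-eq}
\pi\big(K_b(E)\big)\subset K_a(E)\,.
\end{equation}
Finitely many extensions of $a$ always have a common extension.
\end{Not}

\begin{Def}
\label{carrier-def}
A bounded linear functional $\varphi$ on $A$ is \emph{carried by} a closed subset $E\subset X$ if the following holds. For every tuple $a\in A^N$ and every open $W\supset K_a(E)$, there are a compact $L\subset W$ and a constant $C$ such that
$$
|\varphi(p\circ a)|\leq C\,\|p\|_L\qquad\text{for all polynomials $p$ on }\bbC^N.
$$
\end{Def}

\begin{Rem}
\label{carrier-rem}
If $\varphi$ is given by a complex measure on $E$ then it is carried by~$E$, since one can take $L=a(E)$. If $\varphi$ is carried by the empty set then $\varphi=0$, since one can take $W=\varnothing$.
\end{Rem}

The next lemma is the Arens--Calder\'on argument~\cite{ac}, in the form that we need.

\begin{Lem}
\label{AC-lem}
Let $E\subset X$ be $A$-convex, let $a\in A^N$ and let $V\subset\bbC^N$ be an open set containing~$a(E)$. Then there is a tuple $b$ extending $a$ such that the projection of $K_b(E)$ to $\bbC^N$ is contained in~$V$. Every extension of $b$ has the same property.
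\end{Lem}

\begin{proof}
We may assume $E\neq\varnothing$. Let $\lambda\in K_a(E)\sm V$. The functions $a_i-\lambda_i$ have no common zero on $E=\widehat E$. By Proposition~\ref{basic-prop}\,(i) they generate the unit ideal in the closure of~$A|_E$. So there is $c\in A^N$ with
$$
\Big\|1-\sum_{i}(a_i-\lambda_i)\,c_i\Big\|_E\leq\frac12\,.
$$
The polynomial $1-\sum_i(z_i-\lambda_i)w_i$ then has modulus at most $1/2$ on $K_{(a,c)}(E)$, whereas it equals $1$ when $z=\lambda$. Hence the projection of $K_{(a,c)}(E)$, which is compact, misses a neighborhood of~$\lambda$. Finitely many such neighborhoods cover the compact set $K_a(E)\sm V$. Let $b$ be a common extension of the corresponding tuples. Both assertions now follow from~\eqref{proj-eq}.
\end{proof}

\begin{Thm}[Mayer-Vietoris for functionals]
\label{MV-thm}
Let $E_1,E_2\subset X$ be closed subsets such that $E_1$, $E_2$ and $E_1\cup E_2$ are $A$-convex. If a functional $\varphi$ is carried by $E_1$ and by $E_2$, then it is carried by $E_1\cap E_2$.
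\end{Thm}

\begin{proof}
By Remark~\ref{carrier-rem} we may assume that $E_1$ and $E_2$ are non-empty. Fix $a\in A^N$ and an open $W\supset K_a(E_1\cap E_2)$.

\medbreak
\noindent\textit{Separating the two sets}\,: The compact sets $F_i=E_i\sm a\inv(W)$ are disjoint. Since $A$ separates points and $F_1\times F_2$ is compact, there is a tuple $b$ extending $a$ with $b(F_1)\cap b(F_2)=\varnothing$. Let $\pi$ be the projection with $\pi\circ b=a$. Choose disjoint open sets $G_i\supset b(F_i)$ and put $V_i=G_i\cup\pi\inv(W)$. Then
$$
b(E_i)\subset V_i\qquad\text{and}\qquad V_1\cap V_2=\pi\inv(W)\,.
$$

\medbreak
\noindent\textit{Passing to a polyhedron}\,: Apply Lemma~\ref{AC-lem} to $b$ and to each of the three $A$-convex sets. We obtain a tuple $c$ extending $b$, with projection~$\sigma$, such that
$$
\sigma\big(K_c(E_i)\big)\subset V_i\quad\text{for }i=1,2\qquad\text{and}\qquad\sigma\big(K_c(E_1\cup E_2)\big)\subset V_1\cup V_2\,.
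$$
By Theorem~\ref{oka-thm} there is a polynomial polyhedron $\Omega$ with
$$
K_c(E_1\cup E_2)\subset\Omega\subset\sigma\inv(V_1\cup V_2)\,.
$$
Put $\Omega_i=\Omega\cap\sigma\inv(V_i)$. These two open sets cover $\Omega$, we have $K_c(E_i)\subset\Omega_i$, and $\pi\sigma(\Omega_1\cap\Omega_2)\subset W$.

\medbreak
\noindent\textit{Descending to the intersection}\,: Since $\varphi$ is carried by $E_i$, the functional $p\mapsto\varphi(p\circ c)$ on polynomials is dominated by a continuous seminorm of $\calO(\Omega_i)$. By Hahn--Banach it extends to a continuous functional $\varphi_i$ on $\calO(\Omega_i)$. As the polynomials are dense in $\calO(\Omega)$, we have $\varphi_1(h)=\varphi_2(h)$ for all $h\in\calO(\Omega)$. Exactness of~\eqref{cousin-eq} then shows that
$$
\psi(h_1-h_2):=\varphi_1(h_1)-\varphi_2(h_2)\qquad\text{for }h_i\in\calO(\Omega_i)
$$
is a well-defined functional on all of $\calO(\Omega_1\cap\Omega_2)$. It is continuous by the open mapping theorem. So there are a compact $L\subset\Omega_1\cap\Omega_2$ and a constant $C$ with $|\psi(h)|\leq C\|h\|_L$ for all~$h$.

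Let $p$ be a polynomial on $\bbC^N$ and take $h_1=p\circ\pi\sigma$ and $h_2=0$. We get
$$
|\varphi(p\circ a)|=|\varphi_1(h_1)|=|\psi(h_1)|\leq C\,\|p\|_{\pi\sigma(L)}\,,
$$
and $\pi\sigma(L)$ is a compact subset of~$W$, as required.
\end{proof}

\begin{Rem}
The last step is Martineau's argument~\cite{martineau} for analytic functionals. It gives an estimate on a neighborhood in $\bbC^N$ and not on a subset of~$X$, which is the reason for Definition~\ref{carrier-def}. The hypothesis on $E_1\cup E_2$ cannot be dropped: on $R(S)$, for $S$ a closed annulus centered at~$0$, the non-zero functional $\oint g\,dz/z$ is carried by each of the two boundary circles, and each circle is $R(S)$-convex.
\end{Rem}

\begin{Cor}
\label{zero-cor}
Let $A$ be approximately regular. A functional which is carried by each of the closed sets $E_1,\dots,E_n$, where $E_1\cap\dots\cap E_n=\varnothing$, is zero.
\end{Cor}

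\begin{proof}
All closed sets are $A$-convex. By Theorem~\ref{MV-thm} and induction on $k$, the functional is carried by $E_1\cap\dots\cap E_k$. For $k=n$ we apply Remark~\ref{carrier-rem}.
\end{proof}


\section{Gluing functions}

\begin{Def}
A uniform algebra $A$ on $X$ \emph{has approximate partitions of unity} if for every open covering $X=U_1\cup\dots\cup U_n$ and every $\eps>0$ there are $g_1,\dots,g_n\in A$ with $\sum_ig_i=1$ and $\|g_i\|_{X\sm U_i}<\eps$ for all~$i$. No bound is imposed on $g_i$ inside~$U_i$.
\end{Def}

\begin{Thm}[Approximate partitions of unity]
\label{part-thm}
Every approximately regular uniform algebra has approximate partitions of unity.
\end{Thm}

\begin{proof}
Put $E_i=X\sm U_i$. In the Banach space $C(E_1)\oplus\dots\oplus C(E_n)$, with the maximum norm and with $C(\varnothing)=0$, consider the vector $v=(1,0,\dots,0)$ and the subspace
$$
H=\Big\{\big(h_1|_{E_1},\dots,h_n|_{E_n}\big)\ \Big|\ h_i\in A,\ \sum_ih_i=0\Big\}\,.
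$$
It suffices to show that $v$ lies in the closure of~$H$. Indeed, if $(h_i|_{E_i})_i\in H$ is at distance less than $\eps$ from $v$, then $g_1=1-h_1$ and $g_i=-h_i$ for $i\geq2$ are as required.

Let $\mu_i$ be complex measures on $E_i$ such that $(\mu_1,\dots,\mu_n)$ annihilates~$H$. Given $h\in A$ and $i\neq j$, put $h$ in place~$i$, put $-h$ in place $j$ and zero elsewhere. This gives $\int h\,d\mu_i=\int h\,d\mu_j$. So all the $\mu_i$ define the same functional $\varphi$ on~$A$, which is therefore carried by every~$E_i$. Since the $U_i$ cover $X$, Corollary~\ref{zero-cor} gives $\varphi=0$. In particular $\int1\,d\mu_1=0$, that is, $(\mu_1,\dots,\mu_n)$ annihilates~$v$. We conclude by Hahn--Banach.
\end{proof}

\begin{Thm}[Gluing of functions]
\label{glue-thm}
For a natural uniform algebra $A$ on~$X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is approximately regular.
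\item[(ii)] $A$ has approximate partitions of unity.
\item[(iii)] Every closed $A$-submodule of $C(X)$ is local.
\item[(iv)] Every closed $A$-submodule of $C(X)$ is $2$-local.
\item[(v)] $A$ is approximately normal on $X$.
\end{enumerate}
In particular, every approximately regular uniform algebra is local.
\end{Thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{part-thm}.

Assume (ii). Let $M\subset C(X)$ be a closed $A$-submodule, let $X=U_1\cup\dots\cup U_n$ be an open covering and suppose that $f$ agrees with $f_i\in M$ on~$U_i$. Choose $g_1,\dots,g_n$ for this covering and a given~$\eps$. Since $f-f_i$ vanishes on $U_i$, we have
$$
\Big\|f-\sum_ig_if_i\Big\|_X=\Big\|\sum_ig_i\,(f-f_i)\Big\|_X\leq\eps\sum_i\|f-f_i\|_X\,.
$$
The function $\sum_ig_if_i$ lies in $M$, and the last sum does not depend on~$\eps$. Hence $f\in M$. This proves (iii), of which (iv) is a special case.

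Assume (iv) and let $E,F\subset X$ be closed and disjoint. Choose $k_0,k_1\in C(X)$ with disjoint supports, such that $k_0=1$ on $E$ and $k_1=1$ on~$F$. Let $M$ be the closure of $A\cdot(k_0+k_1)$. The function $k_1$ agrees with $k_0+k_1$ outside $\supp k_0$ and with $0$ outside $\supp k_1$. So $k_1\in M$, and there is $g\in A$ with $\|g(k_0+k_1)-k_1\|_X<\eps$. Then $\|g\|_E<\eps$ and $\|1-g\|_F<\eps$, which proves~(v).

Finally, (v)$\Rightarrow$(i) follows by taking $F=\{x\}$ and dividing $g$ by~$g(x)$.
\end{proof}

Recall from~\cite{ai} that $A$ has the \emph{countable approximation property} if for each $f\in C(X)$ the space $X$ is a countable union of compact sets on each of which $f$ is a uniform limit of elements of~$A$.

\begin{Cor}
\label{peak-cor}
A natural uniform algebra $A$ on $X$ is local in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ has only trivial Jensen measures.
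\item[(b)] Every point of $X$ is a peak point.
\item[(c)] $X$ is separable and first countable, for instance metrizable, and $A$ has the countable approximation property.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem~\ref{glue-thm}, it is enough to see that $\widehat E=E$ for every closed~$E$. In case (a) this follows from Proposition~\ref{basic-prop}\,(ii). Case (b) is contained in (a), by Proposition~\ref{basic-prop}\,(iii). In case (c), the equality $\widehat E=E$ is \cite[Lem.\,2.4\,(i)]{ai}.
\end{proof}

\begin{Rems}
\begin{enumerate}
\item Case (b) applies to the closure of the rational functions on any rationally convex compact subset of the unit sphere of~$\bbC^N$. Such an algebra can be non-trivial, by Basener~\cite{basener}.
\item The proofs give a statement about an arbitrary natural algebra~$A$. Gluing is possible over a given covering, with complements $E_1,\dots,E_n$, as soon as all the $E_k$ and all the sets $(E_1\cap\dots\cap E_{k-1})\cup E_k$ for $k\geq2$ are $A$-convex.
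\end{enumerate}
\end{Rems}


\section{Hidden derivatives}

The rest of the paper is devoted to counterexamples. We start with a weighted version of Kallin's idea~\cite{kallin}: one constrains a derivative in a direction in which the space is very thin.

\begin{Cons}
\label{hidden-cons}
Let $S$ and $\Delta$ be compact subsets of $\cD$ with $\bbT\subset S$ and $0\in\Delta$. Assume that $h\mapsto h'(0)$, defined on rational functions with no poles on~$\Delta$, extends to a bounded functional $\delta$ on~$R(\Delta)$. Let $\rho:[0,1]\to[0,1]$ be continuous with $\rho(1)=0$. Define a weight on $S$ by
$$
r(z)=\rho(|z|)\quad\text{for }|z|<1\qquad\text{and}\qquad r(z)=1\quad\text{for }|z|=1\,,
$$
and put $S^+=\{z\in S\mid r(z)>0\}$. In $\bbC^2$, with coordinates $(z,w)$, consider
$$
K=\{(z,r(z)s)\mid z\in S,\ s\in\Delta\}\,.
$$
This is the union of the compact sets $\bbT\times\Delta$ and $K'=\{(z,\rho(|z|)s)\mid z\in S,\ s\in\Delta\}$, which meet in $\bbT\times\{0\}$.

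For $f\in C(K)$ put $f^0(z)=f(z,0)$ and $f_z(s)=f(z,r(z)s)$. Let $B$ be the closed algebra of those $f\in C(K)$ with $f_z\in R(\Delta)$ for all $z\in S$. For $f\in B$ define a function $\partial f$ on $S^+$ by
$$
\partial f(z)=\delta(f_z)/r(z)\,.
$$
For a function $u$ on $S^+$ write $\|u\|_r=\sup_{S^+}r|u|$. Then, for $f,g\in B$,
\begin{equation}
\label{leibniz-eq}
\|\partial f\|_r\leq\|\delta\|\,\|f\|_K\qquad\text{and}\qquad\partial(fg)=f^0\,\partial g+g^0\,\partial f\,.
\end{equation}
Let $\calM$ be the closure of $R(S)|_{S^+}$ in the Banach space of all $u$ with $\|u\|_r<\infty$. It is an $R(S)$-module. We set
$$
\calA(S,\Delta,\rho)=\{f\in B\mid f^0\in R(S)\text{ and }\partial f\in\calM\}\,.
$$
By~\eqref{leibniz-eq} this is a closed subalgebra of $C(K)$. It contains $w$ and the functions $h(z)$ for $h\in R(S)$, so it is a uniform algebra on~$K$.
\end{Cons}

\begin{Prop}
\label{hidden-prop}
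Let $\calA=\calA(S,\Delta,\rho)$.
\begin{enumerate}
\item[(i)] For each $z_0\in S^+$, the map $f\mapsto f_{z_0}$ sends $\calA$ onto $R(\Delta)$.
\item[(ii)] $\calA$ is natural.
\item[(iii)] If $R(S)$ and $R(\Delta)$ have only trivial Jensen measures, then so does~$\calA$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $J=\{f\in B\mid f^0=0\text{ and }\partial f=0\}$. By~\eqref{leibniz-eq} this is an ideal of~$B$, and it is contained in~$\calA$.

\smallbreak
(i) Let $h\in R(\Delta)$. The functions $1$ and $s$ are the images of $1$ and $w/r(z_0)$, so we may assume that $h(0)=\delta(h)=0$. If $z_0\in\bbT$, let $f$ be $h(w)$ on $\bbT\times\Delta$ and zero on~$K'$. If $|z_0|<1$, choose $\beta\in C(S)$ with $\beta(z_0)=1$ and with support in the relatively open set $S^+\sm\bbT$. Let $f=\beta(z)\,h(w/r(z))$, extended by zero. In both cases $f\in J$ and $f_{z_0}=h$.

\smallbreak
(ii) Consider first a character $\chi$ of~$B$. Since $B$ contains all continuous functions of $z$, there is $z_0\in S$ with $\chi(\beta(z))=\beta(z_0)$ for all $\beta\in C(S)$. Let $f\in B$ and $\eps>0$. By compactness, $|f|\leq\|f_{z_0}\|_\Delta+\eps$ at all points of $K$ lying over some neighborhood of~$z_0$. Take $\beta$ supported in that neighborhood, with $0\leq\beta\leq1$ and $\beta(z_0)=1$. Then $|\chi(f)|=|\chi(\beta f)|\leq\|f_{z_0}\|_\Delta+\eps$. So $\chi$ factors through $f\mapsto f_{z_0}$. The image of this map is $R(\Delta)$ if $z_0\in S^+$ and $\bbC$ otherwise. By Proposition~\ref{basic-prop}\,(iv), $\chi$ is evaluation at a point of~$K$.

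Now let $\chi$ be a character of $\calA$. If $\chi(k)=1$ for some $k\in J$, then $f\mapsto\chi(fk)$ is a character of $B$ extending~$\chi$, and we are done. Otherwise $\chi$ vanishes on~$J$. For $f\in\calA$ we have $(f-f^0(z))^2\in J$, and so $\chi(f)=\chi(f^0(z))$. Since $R(S)$ is natural, $\chi$ is evaluation at a point $(z_0,0)$.

\smallbreak
(iii) Let $\mu$ be a Jensen measure for $(z_0,w_0)$. Its image under $z$ is a Jensen measure for $z_0$ with respect to $R(S)$. Hence $\mu$ is supported on the fiber of $K$ over~$z_0$. If $z_0\notin S^+$, this fiber is a point. If $z_0\in S^+$, it is a copy of $\Delta$, and by (i) the measure $\mu$ is a Jensen measure with respect to~$R(\Delta)$. So $\mu$ is a point mass.
\end{proof}


\section{Coverings by many open subsets}

The next construction imposes a linear relation on $N$ point derivations. The space is arranged so that no single point sees all of them, whereas some member of every covering by $N-1$ open subsets does.

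\begin{Cons}
\label{n-cons}
Let $N\geq3$. Let $\Lambda$ be a uniform algebra on a compact metrizable space~$Y$, let $\chi$ be a character of $\Lambda$, and let $d$ be a bounded functional on $\Lambda$ with $d(fg)=\chi(f)d(g)+\chi(g)d(f)$. Suppose given a closed subset $Z\subset Y$, distinct points $y_1,\dots,y_N\in Z$ and a function $h\in\Lambda$ such that:
\begin{enumerate}
\item[(H1)] $\Lambda$ is local.
\item[(H2)] If $f\in\Lambda$ vanishes near one of the $y_j$, then $\chi(f)=d(f)=0$.
\item[(H3)] $\chi(h)=0$, $d(h)=1$, and $h$ vanishes on $Y\sm Z$ and at $y_1,\dots,y_N$.
\item[(H4)] $\chi$ is not evaluation at a point of $Z$.
\end{enumerate}
We form a quotient $X$ of $Y\times\{1,\dots,N\}$. For each $j$, identify the $N-1$ points $(y_j,i)$ with $i\neq j$ to a single point~$x_j$. If $\chi$ is evaluation at a point $p\in Y$, identify also the $N$ points $(p,i)$ to a single point~$x_0$. The space $X$ is compact and metrizable. We write $Z_i\subset Y_i\subset X$ for the $i$-th copies of $Z\subset Y$, and $f_i\in C(Y)$ for the restriction of $f\in C(X)$ to~$Y_i$. Define
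$$
A=\Big\{f\in C(X)\ \Big|\ f_1,\dots,f_N\in\Lambda,\quad\chi(f_1)=\dots=\chi(f_N),\quad\sum_id(f_i)=0\Big\}\,.
$$
\end{Cons}

\begin{Prop}
\label{n-prop}
The above $A$ is a uniform algebra on $X$ which is $(N-1)$-local but not $N$-local. If $\Lambda$ is natural, then so is~$A$.
\end{Prop}

\begin{proof}
By the Leibniz rule, $A$ is a closed subalgebra containing the constants. Let $x\neq x'$ in~$X$. Let $\Phi$ be the finite set of characters of $\Lambda$ consisting of $\chi$, the evaluations at the~$y_j$, and the evaluations at those points of $Y$ which represent $x$ or $x'$ in some copy. For each $\psi\in\Phi$ there is $e\in\Lambda$ with value $1$ at $\psi$ and $0$ on the rest of~$\Phi$. Replacing $e$ by $3e^2-2e^3$, we get $d(e)=0$ as well. So we can choose $f_i\in\Lambda$ with $d(f_i)=0$ and with arbitrary values on~$\Phi$. Prescribe the value $1$ at the representatives of $x$, and $0$ on the rest of $\Phi\times\{1,\dots,N\}$. This gives $f\in A$ with $f(x)=1$ and $f(x')=0$.

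\medbreak
\noindent\textit{Gluing over $N-1$ open subsets}\,: Let $f$ be $(N-1)$-locally in~$A$. By (H1), each $f_i$ belongs to~$\Lambda$. One of the $N-1$ open sets contains two of the $N$ points $x_1,\dots,x_N$, say $x_j$ and~$x_l$. Let $g\in A$ agree with $f$ on that set. Every index $i$ differs from $j$ or from~$l$, so $f_i-g_i$ vanishes near $y_j$ or near~$y_l$. By (H2), $\chi(f_i)=\chi(g_i)$ and $d(f_i)=d(g_i)$ for all~$i$. Hence $f\in A$.

\medbreak
\noindent\textit{No gluing over $N$ open subsets}\,: Let $h^{(i)}$ be the function equal to $h$ on $Y_i$ and to zero on the other copies. It is well defined and continuous by (H3), and it vanishes outside~$Z_i$. We have $h^{(1)}\notin A$. However, $h^{(1)}-h^{(i)}$ belongs to $A$ and agrees with $h^{(1)}$ on $X\sm Z_i$. These $N$ open sets cover~$X$. Indeed, a point of $Z_1\cap\dots\cap Z_N$ would be one of the identified points, but $x_j\notin Y_j$ for $j\geq1$, and $x_0\notin Z_1$ by (H4).

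\medbreak
\noindent\textit{Naturality}\,: The subalgebra $A$ has finite codimension in $\Lambda^N$, so $\Lambda^N$ is integral over~$A$. By lying-over, every character of $A$ extends to~$\Lambda^N$. If $\Lambda$ is natural, the extension is evaluation at a point of $Y\times\{1,\dots,N\}$.
\end{proof}

\begin{Thm}[Failure of gluing]
\label{n-thm}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] There is a uniform algebra on a finite graph $X$ which is approximately normal on $X$ and $n$-local, but not $(n+1)$-local.
\item[(b)] There is a natural uniform algebra on a compact metrizable space which is $n$-local but not $(n+1)$-local.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $N=n+1$ and let $\zeta_1,\dots,\zeta_N$ be the $N$-th roots of unity.

\smallbreak
(a) Take $Y=Z=\bbT$ and let $\Lambda$ be the disc algebra, viewed on~$\bbT$. Put $\chi(f)=f(0)$, $d(f)=f'(0)$, $y_j=\zeta_j$ and $h=z(1-z^N)$. Conditions (H3) and (H4) are clear. An element of $\Lambda$ which vanishes on an arc is zero, and this gives (H2). It also gives (H1): if $f$ is locally in~$\Lambda$, the element of $\Lambda$ which agrees with $f$ near $\zeta$ is unique, so it is locally constant in~$\zeta$, hence constant. Proposition~\ref{n-prop} applies, and $X$ is a union of $N$ circles with finitely many points in common.

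It remains to prove approximate normality. Let $E,F\subset X$ be closed and disjoint. Any two of the circles $Y_i$ meet, because $N\geq3$. So the circles contained in $E\cup F$ lie all in $E$ or all in~$F$. By symmetry we may assume that they lie in~$E$. On the compact set $L=E\cup F\cup\{x_1,\dots,x_N\}$, let $u$ be the locally constant function equal to $1$ on $F$ and to $0$ elsewhere. If $Y_i\subset E$, put $f_i=0$. Otherwise $L\cap Y_i$ is a proper closed subset of the circle $Y_i=\bbT$, so its complement in $\bbC$ is connected. By Runge's theorem there is a polynomial $q_i$ with $|q_i-u/z^2|<\eps$ on $L\cap Y_i$. Starting from a better approximation and adding a small interpolation polynomial, we can also arrange that $q_i=u/z^2$ at the points $x_j\in Y_i$. Put $f_i=z^2q_i$. The $f_i$ agree at the identified points and satisfy $\chi(f_i)=d(f_i)=0$. They define an element $f\in A$ with $|f-u|<\eps$ on $E\cup F$.

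\smallbreak
(b) Take $\Lambda=\calA(\cD,\cD,0)$, which is natural by Proposition~\ref{hidden-prop}. Here
$$
Y=(\cD\times\{0\})\cup(\bbT\times\cD)\,,
$$
we have $S^+=\bbT$, and $\calM$ is the disc algebra on~$\bbT$. Let $\chi$ be evaluation at $(0,0)$ and let $d(f)$ be the value at $0$ of the holomorphic extension of~$\partial f$. By~\eqref{leibniz-eq}, $d$ is bounded and satisfies the Leibniz rule. Put $Z=\bbT\times\cD$, $y_j=(\zeta_j,0)$ and $h=w$. Conditions (H3) and (H4) are clear. If $f\in\Lambda$ vanishes near $y_j$, then $f^0$ and $\partial f$ vanish on an arc, hence identically. This is (H2).

For (H1), let $f$ be locally in~$\Lambda$. Then $f^0$ and the $f_z$ are continuous on $\cD$ and holomorphic on~$\bbD$, so $f\in B$ and $f^0\in R(\cD)$. If $f$ agrees with $g\in\Lambda$ near $(\zeta,0)$, where $\zeta\in\bbT$, then $\partial f=\partial g$ near~$\zeta$. So $\partial f$ is locally in the disc algebra on~$\bbT$, and it belongs to that algebra, as seen in~(a). Thus $f\in\Lambda$, and Proposition~\ref{n-prop} applies again.
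\end{proof}


\section{Peak points and approximate gluing}

Regular algebras are approximately local~\cite{wilken}. We now show that this part of Wilken's work does not extend, even to peak point algebras. As in Feinstein~\cite{feinstein}, we first construct an example with only trivial Jensen measures and then apply Cole's root extension~\cite{cole}.

The first lemma is a variation on the Swiss cheeses of McKissick~\cite{mckissick}, using the functions $1/(1-z^m)$ as in K\"orner~\cite{korner}.

\begin{Lem}
\label{cheese-lem}
Let $\omega:\bbD\sm\{0\}\to[1,\infty)$ be continuous. There is a compact set $S\subset\cD$, containing $\bbT$ and $0$, with the following properties.
\begin{enumerate}
\item[(i)] $R(S)$ has only trivial Jensen measures.
\item[(ii)] For every rational $h$ with no poles on $S$,
$$
\Big|\int_\bbT h\,dz\Big|\leq2\pi\,\sup\big\{\,|h(z)|/\omega(z)\ \big|\ z\in S,\ 0<|z|<1\,\big\}\,.
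$$
\item[(iii)] If $\omega(z)\geq|z|^{-2}$ for all $z$, then $|h'(0)|\leq2\|h\|_S$ for every such~$h$.
\end{enumerate}
\end{Lem}

\begin{proof}
Consider the pairs $(c,t)$, with $c\in\bbQ+i\bbQ$ and $t>0$ rational, such that the circle $|z-c|=t$ lies in $\bbD\sm\{0\}$. List them as $(c_j,t_j)_{j\geq1}$, each pair occurring infinitely often. Choose $0<\eps_j<1$ so small that the closed $\eps_j$-neighborhood $N_j$ of the $j$-th circle lies in $\bbD\sm\{0\}$ and $\eps_j\|\omega\|_{N_j}\leq2^{-j}$. Choose an integer
$$
m_j\geq1+j\log(4/\eps_j)\,.
$$
For each $j$, remove from $\cD$ the $m_j$ open discs of radius $\eps_jt_j/m_j$ centered at the points $c_j+t_j\zeta$, where $\zeta^{m_j}=1$. Let $S$ be what remains. Enumerate the removed discs as $D_1,D_2,\dots$, with radii $\ell_1,\ell_2,\dots$. Their closures lie in $\bbD\sm\{0\}$ and, since $t_j<1$,
\begin{equation}
\label{radii-eq}
\sum_k\ell_k\,\|\omega\|_{\overline{D_k}}\leq1\,.
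\end{equation}

(i) Put $\tau=(z-c_j)/t_j$ and $u_j=1/(1-\tau^{m_j})$, an element of $R(S)$. We claim that $|u_j|\leq4/\eps_j$ on~$S$. Indeed, suppose that $|1-\tau^{m_j}|\leq\eps_j/4$. The principal logarithm $\lambda$ of $\tau^{m_j}$ then satisfies $|\lambda|\leq\eps_j/3$. We have $\tau=\zeta e^{\lambda/m_j}$ for some $\zeta$ with $\zeta^{m_j}=1$. Hence $|\tau-\zeta|\leq2|\lambda|/m_j<\eps_j/m_j$, and $z$ lies in a removed disc.

The points of $\bbT$ are peak points. Let $\mu$ be a Jensen measure for $x\in S\cap\bbD$. Fix a pair $(c,t)$ in the list with $|x-c|<t$, and put $P=\{z\in S\mid|z-c|\geq2t\}$. Whenever $(c_j,t_j)=(c,t)$, we have $|u_j(x)|\geq1/2$ and $|u_j|\leq2^{1-m_j}$ on~$P$. Jensen's inequality gives
$$
-\log2\ \leq\ \log(4/\eps_j)-(m_j-1)\,\mu(P)\log2\ \leq\ \big(1-j\,\mu(P)\log2\big)\log(4/\eps_j)\,.
$$
This holds for infinitely many $j$, so $\mu(P)=0$. As $t$ can be taken arbitrarily small, $\mu$ is the point mass at~$x$.

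\smallbreak
(ii) Put $S_n=\cD\sm(D_1\cup\dots\cup D_n)$. For $n$ large, $h$ has no poles on~$S_n$. The boundary of $S_n$ consists of $\bbT$ and of finitely many arcs and points on the circles~$\partial D_k$. By Cauchy's theorem,
$$
\Big|\int_\bbT h\,dz\Big|\leq2\pi\sum_k\ell_k\,\|h\|_{S_n\cap\partial D_k}\,.
$$
As $n\to\infty$, each norm on the right decreases to $\|h\|_{S\cap\partial D_k}$. These norms are uniformly bounded and $\sum_k\ell_k\leq1$, so we can pass to the limit. Then~\eqref{radii-eq} gives~(ii).

\smallbreak
(iii) The origin is an interior point of $S_n$, so $2\pi i\,h'(0)=\int_{\partial S_n}h\,z^{-2}\,dz$ for $n$ large. The same passage to the limit gives
$$
|h'(0)|\leq\|h\|_\bbT+\sum_k\ell_k\,\|h\,z^{-2}\|_{S\cap\partial D_k}\leq2\|h\|_S\,.\qedhere
$$
\end{proof}

\begin{Prop}
\label{jensen-prop}
There are a natural uniform algebra $\calA$ on a compact set $K\subset\bbC^2$, with only trivial Jensen measures, an open covering $K=U_+\cup U_-$ and a function $f\in C(K)\sm\calA$ which is a uniform limit of elements of $\calA$ on $U_+$ and on~$U_-$.
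\end{Prop}

\begin{proof}
Consider the arcs $I_\pm=\{z\in\bbT\mid\pm\Real z\geq-1/2\}$. For $m\geq2$, the union of $I_\pm$ and the disc $|z|\leq1-1/m$ has connected complement. Since $\bar z=1/z$ on $\bbT$, Runge's theorem gives polynomials $q_m^\pm$ with
$$
|q_m^\pm-\bar z|\leq\frac1m\quad\text{on }I_\pm\qquad\text{and}\qquad|q_m^\pm|\leq\frac1m\quad\text{for }|z|\leq1-\frac1m\,.
$$
Choose numbers $1\leq Q_2\leq Q_3\leq\cdots$ with $\|q_m^\pm\|_{\cD}\leq Q_m$. Let $\rho$ be the continuous decreasing function on $[0,1]$ with $\rho(0)=1$, $\rho(1-1/m)=1/(mQ_m)$ and $\rho(1)=0$, which is affine between consecutive points $1-1/m$. It is positive on $[0,1)$.

Let $\Delta$ be the set given by Lemma~\ref{cheese-lem} for $\omega(z)=|z|^{-2}$, and let $S$ be the set given by that lemma for $\omega(z)=1/\rho(|z|)$. By part (iii) of the lemma, Construction~\ref{hidden-cons} applies, with $S^+=S$. By Proposition~\ref{hidden-prop}, the algebra $\calA=\calA(S,\Delta,\rho)$ is natural and has only trivial Jensen measures. Define $f\in C(K)$ by
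$$
f=\bar z\,w\quad\text{on }\bbT\times\Delta\qquad\text{and}\qquad f=0\quad\text{on }K'\,,
$$
and put $U_\pm=\{(z,w)\in K\mid\pm\Real z>-1/2\}$.

We claim that $|f-w\,q_m^\pm(z)|\leq1/m$ on~$U_\pm$. If $z\in\bbT$ or $|z|\leq1-1/m$, this follows from $|w|\leq1$ and the choice of~$q_m^\pm$. If $1-1/m<|z|<1$, it follows from $f=0$ and $|w|\leq\rho(|z|)\leq1/(mQ_m)$. Since $w\,q_m^\pm(z)\in\calA$, the function $f$ is approximable on both open sets.

By Lemma~\ref{cheese-lem}\,(ii), the inequality
$$
\Big|\int_\bbT u\,dz\Big|\leq2\pi\sup_{S\sm\bbT}r|u|
$$
holds for rational $u$ with no poles on~$S$. Both sides are continuous for $\|\cdot\|_r$, so it holds for all $u\in\calM$. Now $f\in B$, and $\partial f$ equals $\bar z$ on $\bbT$ and zero on $S\sm\bbT$. For $u=\partial f$ the left-hand side is $2\pi$ and the right-hand side is~$0$. Hence $\partial f\notin\calM$ and $f\notin\calA$.
\end{proof}

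\begin{Thm}[Failure of approximate gluing]
\label{approx-thm}
There is a natural uniform algebra $A$ on a compact metrizable space $X$ such that every point of $X$ is a peak point and $A$ is local but not approximately local. The failure already occurs for a covering by two open subsets.
\end{Thm}

\begin{proof}
Let $\calA$, $K$, $U_\pm$ and $f$ be as in Proposition~\ref{jensen-prop}. We carry out Cole's construction~\cite{cole} in this case. Choose a dense sequence $(a_j)_{j\geq1}$ in~$\calA$. Let $X$ be the set of all $\big(x,(v_{jk})_{j\geq1,\,k\geq0}\big)$, with $x\in K$ and $v_{jk}\in\bbC$, such that
$$
v_{j0}=a_j(x)\qquad\text{and}\qquad v_{j,k+1}^2=v_{jk}\,.
$$
It is compact and metrizable in the product topology, and the projection $\pi:X\to K$ is onto. Let $A$ be the uniform algebra on $X$ generated by $\pi^*\calA=\{a\circ\pi\mid a\in\calA\}$ and the coordinates~$v_{jk}$. A character of $A$ restricts on $\pi^*\calA$ to evaluation at some $x\in K$, and its values on the $v_{jk}$ satisfy the above equations. So $A$ is natural.

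\medbreak
\noindent\textit{Every point is a peak point}\,: Let $\mu$ represent $\xi\in X$, and put $x=\pi(\xi)$ and $\nu=\pi_*\mu$. From $|v_{jk}(\xi)|\leq\int|v_{jk}|\,d\mu$ we get
$$
|a(x)|\leq\Big(\int|a|^p\,d\nu\Big)^{1/p}\qquad\text{for }p=2^{-k}\,,
$$
first for $a=a_j$ and then, by density, for all $a\in\calA$. As $k\to\infty$ the right-hand side tends to $\exp\int\log|a|\,d\nu$. So $\nu$ is a Jensen measure for~$x$, hence the point mass. Thus $\mu$ is supported on $\pi\inv(x)$, where $|v_{jk}|$ has the constant value $|v_{jk}(\xi)|$. Since $\int v_{jk}\,d\mu=v_{jk}(\xi)$, it follows that $v_{jk}=v_{jk}(\xi)$ almost everywhere. So $\mu$ is the point mass at~$\xi$, and $\xi$ is a peak point by Proposition~\ref{basic-prop}\,(iii). In particular $A$ is local, by Corollary~\ref{peak-cor}.

\medbreak
\noindent\textit{Approximate locality fails}\,: The function $f\circ\pi$ is a uniform limit of elements of $A$ on each of the open sets $\pi\inv(U_\pm)$, which cover~$X$. We show that it is not in~$A$. Let $G$ be the compact group of all families $(\gamma_{jk})$ of complex numbers with $\gamma_{j0}=1$ and $\gamma_{j,k+1}^2=\gamma_{jk}$. It acts on $X$ by multiplying $v_{jk}$ by~$\gamma_{jk}$. Averaging over $G$ is a linear contraction $T$ of $C(X)$, which fixes every function pulled back from~$K$.

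The algebra $A$ is the closed linear span of the functions
$$
(a\circ\pi)\,v_{1k}^{n_1}\cdots v_{lk}^{n_l}\qquad\text{with }a\in\calA\text{ and }k,l,n_1,\dots,n_l\geq0\,.
$$
If all the $n_j$ are divisible by $2^k$, such a function lies in $\pi^*\calA$. Otherwise it transforms under a non-trivial character of $G$, and its average is zero. Since $\pi^*\calA$ is closed, we get $T(A)\subset\pi^*\calA$. If $f\circ\pi$ were in $A$, we would have $f\circ\pi=T(f\circ\pi)\in\pi^*\calA$. This would give $f\in\calA$, contrary to Proposition~\ref{jensen-prop}.
\end{proof}


\end{document}
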